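\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Twist Positivity and a Rank One Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
A knot is \textit{twist positive} on $n$ strands when it closes up a positive $n$-braid that includes a full twist. Krishna and Morton showed that the Alexander polynomial of such a knot begins $1-t+t^n$. We give a shorter proof, directly from the Alexander matrix. After rescaling by powers of $t^{1/2}$, this matrix is congruent modulo $t^{n+1/2}$ to a rank one perturbation of the identity, which depends only on $n$ and has determinant exactly $1-t+t^n$. The same matrix gives a short proof of their theorem that positive torus knots and L-space knots of braid index three are pairwise non-concordant.}

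\section{Introduction} \label{section:intro}

A full twist in a positive braid leaves a visible mark on the closure. Morton \cite{Mor} and Franks--Williams \cite{FW} showed that it forces the braid to have the least possible number of strands, and Birman--Williams \cite{BW} found such a twist in every Lorenz knot. We use the terminology of Krishna--Morton \cite{KM}.

\begin{defn}
Write $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist in $B_n$. A knot is \textbf{twist positive on $n$ strands} if it is the closure of $\Delta^2\gamma$ for some positive word $\gamma\in B_n$.
\end{defn}

The purpose of this note is to simplify the proof of the main theorem of \cite{KM}.

\begin{thm}[{\cite[Theorem 1.2]{KM}}] \label{thm:Alex}
For every knot $K$ that is twist positive on $n$ strands,
\[\Delta_K(t)\equiv 1-t+t^n \pmod{t^{n+1}}.\]
Consequently, the third exponent of $\Delta_K(t)$ is the braid index of $K$.
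\end{thm}

The only earlier proof we know is the one in \cite{KM}. It starts from Burau's formula for $\Delta_K(t)$ in terms of the reduced Burau matrix, divides by $1-t^n$ in a power series ring, and expands a characteristic polynomial. It then shows, using triangular matrices, that a certain trace vanishes at $t=0$. Our proof needs none of these steps. It starts from the definition of $\Delta_K(t)$ as a minor of the Alexander matrix, and puts $s=t^{1/2}$. In a suitable basis, the positive generators become \textit{diagonal} modulo $s$. As a result, $\gamma$ drops out of the minor modulo $s^{2n+1}$, and what remains is
\[\det\big(I-(1-t)vv^T\big)=1-t+t^n,\qquad v=(s,s^2,\ldots,s^{n-1})^T.\]

Two underlying observations are shared with \cite{KM}: the full twist supplies a factor $t^n$, and $\gamma$ uses every generator. The tools are classical. Our matrices are the unreduced Burau matrices \cite{Bur}, and the idea of rescaling Burau matrices by powers of $t^{1/2}$ goes back to Squier \cite{Squ}, who used it for unitarity. The matrix of the full twist is also known; see, for example, \cite[Proposition 4.2]{Bon}. Our contribution is to combine these into the congruence just described.

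Krishna and Morton give two applications to \textit{L-space knots}, the non-trivial knots with a positive surgery that is a Heegaard Floer L-space.

\begin{thm}[{\cite[Theorem 1.3]{KM}}] \label{thm:Bridge}
Let $K$ be an L-space knot that is twist positive on $n$ strands. Then $K$ has bridge index and braid index $n$, and neither index is smaller for any knot concordant to $K$.
\end{thm}

We include their short deduction of this from Theorem \ref{thm:Alex}, and claim nothing new in it. Himeno \cite{Him} has since shown, using the Upsilon invariant, that the two indices agree for all twist positive knots.

\begin{thm}[{\cite[Theorem 1.5]{KM}}] \label{thm:Conc}
Let $\mathcal S$ consist of the positive torus knots and the L-space knots of braid index three. Concordant members of $\mathcal S$ are isotopic.
\end{thm}

The proof in \cite{KM} diagonalizes a family of Goeritz matrices to find signatures, and treats the remaining pairs with the Fox--Milnor condition. We replace this by one $2\times2$ determinant, together with the standard fact that concordant L-space knots share their Alexander polynomial.

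\subsection{Conventions}
\begin{itemize}
\item[$\circ$] Throughout, $n\geq2$ and $t=s^2$. Congruences between matrices are entrywise, in $\Z[s]$.
\item[$\circ$] We normalize $\Delta_K(t)$ to be a polynomial with positive constant term.
\item[$\circ$] For a square matrix $M$, we write $M'$ for $M$ with its first row and column removed.
\item[$\circ$] The braid and bridge indices are $i(K)$ and $br(K)$, and $\approx$ denotes conjugacy of braids. Concordance is smooth.
\end{itemize}

\subsection{Organization}
Section \ref{section:Alex} contains the whole proof of Theorem \ref{thm:Alex}. The two applications occupy Sections \ref{section:Bridge} and \ref{section:Conc}, and Section \ref{section:Discussion} records two variations on the argument.

\section{The Alexander Polynomial of a Twist Positive Knot} \label{section:Alex}

We first recall how $\Delta_K(t)$ is defined from a braid; see \cite[Chapters 1--3]{Bir} and \cite[Chapters VII--VIII]{CF}.

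\begin{itemize}
\item The group $B_n$ acts on the right on the free group on $x_1,\ldots,x_n$. The generator $\sigma_i$ sends $x_i\mapsto x_ix_{i+1}x_i^{-1}$ and $x_{i+1}\mapsto x_i$, and fixes the other $x_j$. Every braid fixes $w=x_1\cdots x_n$. The braid $\sigma_1\cdots\sigma_{n-1}$ sends $x_i\mapsto x_{i-1}$ for $i>1$ and $x_1\mapsto wx_nw^{-1}$, so $\Delta^2$ sends $x_i\mapsto wx_iw^{-1}$.

\item The abelianized Fox derivatives are defined by $\partial_jx_i=\delta_{ij}$ and $\partial_j(yz)=\partial_jy+t^{e(y)}\partial_jz$, where $e$ is the exponent sum. If $\beta$ closes to a knot $K$, then the knot group is $\langle x_1,\ldots,x_n\mid x_i=x_i^\beta\rangle$, and the first relation is redundant. Up to a unit $\pm t^m$, the polynomial $\Delta_K(t)$ is the minor $\det(\delta_{ij}-\partial_jx_i^\beta)_{2\leq i,j\leq n}$ of the Alexander matrix.
\end{itemize}

We rescale the matrix of derivatives by setting
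\[U(\beta)=\big(s^{i-j}\,\partial_jx_i^\beta\big)_{1\le i,j\le n}.\]
The rescaling is conjugation by a diagonal matrix, so it does not change principal minors. Thus $\det(I-U(\beta)')$ lies in $\Z[t^{\pm1}]$ and equals $\Delta_K(t)$ up to a unit. By the chain rule $U$ is multiplicative, and
\begin{equation}\label{eqn:Generator}
U(\sigma_i)=I_{i-1}\oplus\begin{pmatrix}1-t&s\\ s&0\end{pmatrix}\oplus I_{n-i-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Alex}]
Let $K$ be the closure of $\beta=\Delta^2\gamma$, with $\gamma$ positive. Since $x_i^\beta=w\,x_i^\gamma\,w^{-1}$ and $\partial_jw=t^{j-1}$, the product rule gives $\partial_jx_i^\beta=(1-t)t^{j-1}+t^n\,\partial_jx_i^\gamma$. Multiplying by $s^{i-j}$, we obtain
\begin{equation}\label{eqn:Twist}
U(\Delta^2\gamma)'=(1-t)\,vv^T+t^n\,U(\gamma)',\qquad v=(s,s^2,\ldots,s^{n-1})^T.
\end{equation}

Modulo $s$, the matrix \eqref{eqn:Generator} is the identity with its $(i+1)$st diagonal entry replaced by $0$. Every $\sigma_i$ occurs in $\gamma$, because $\Delta^2$ is a pure braid and $K$ is connected. Hence $U(\gamma)\equiv\operatorname{diag}(1,0,\ldots,0)$ modulo $s$, and so $s$ divides $U(\gamma)'$.

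The last term of \eqref{eqn:Twist} therefore vanishes modulo $s^{2n+1}$. As $vv^T$ has rank one,
\[\det\big(I-U(\beta)'\big)\equiv\det\big(I-(1-t)vv^T\big)=1-(1-t)\,v^Tv=1-t+t^n \pmod{s^{2n+1}}.\]
Both ends are polynomials in $t=s^2$, so they agree modulo $t^{n+1}$. The left end has constant term $1$, so it is the normalized $\Delta_K(t)$.

For the last sentence of the theorem we quote, as in \cite{KM}, the result of Morton and Franks--Williams: the closure of a positive $n$-braid containing $\Delta^2$ has braid index $n$ \cite{Mor}, \cite[Corollary 2.4]{FW}.
\end{proof}

\section{Proof of Theorem \ref{thm:Bridge}} \label{section:Bridge}

We follow \cite[Section 3]{KM}. Let $\operatorname{Ord}(J)$ be the knot Floer torsion order of a knot $J$, and let $\varphi_j$, for $j\geq1$, be the concordance homomorphisms of Dai--Hom--Stoffregen--Truong. We need three facts.

\begin{itemize}
\item Every knot satisfies $\operatorname{Ord}(J)\leq br(J)-1$ \cite[Corollary 1.9]{JMZ}.
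\item If $\varphi_j(J)\neq0$, then $j\leq\operatorname{Ord}(J)$ \cite[Proposition 1.15]{DHST}.
\item An L-space knot has $\Delta_K(t)=\sum_{i=0}^{2m}(-1)^it^{b_i}$ with $b_0>\cdots>b_{2m}$ \cite{OS05}, and $\varphi_j(K)$ is the number of $i$ with $b_{2i-2}-b_{2i-1}=j$ \cite[Proposition 1.5]{DHST}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:Bridge}]
Theorem \ref{thm:Alex} gives $b_{2m-2}=n$ and $b_{2m-1}=1$, so $\varphi_{n-1}(K)\neq0$. Any knot $J$ concordant to $K$ then has $\varphi_{n-1}(J)\neq0$, and hence
\[n\leq\operatorname{Ord}(J)+1\leq br(J)\leq i(J).\]
For $J=K$ these are equalities, since $K$ is a closed $n$-braid.
\end{proof}

\section{Proof of Theorem \ref{thm:Conc}} \label{section:Conc}

\subsection{Preliminaries}
We take as input the classification of Vafaee \cite{Vaf} and Lee--Vafaee \cite{LV}, in the form in which it is used in \cite[Section 4]{KM}: \textit{the L-space knots of braid index three are the closures of the braids $(\sigma_2\sigma_1)^q\sigma_2^{2m}$ with $q\geq4$, $3\nmid q$ and $m\geq0$.}

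The braid $\Delta^2=(\sigma_2\sigma_1)^3$ is central, and $(\sigma_2\sigma_1)^2=\sigma_2^2\sigma_1\sigma_2$. It follows that
\[(\sigma_2\sigma_1)^{3k+1}\sigma_2^{2m}\approx\Delta^{2k}\sigma_1\sigma_2^{2m+1},\qquad
(\sigma_2\sigma_1)^{3k+2}\sigma_2^{2m}\approx\Delta^{2k}\sigma_1\sigma_2^{2m+3}.\]
So each of these knots is the closure $K_{k,r}$ of $\Delta^{2k}\sigma_1\sigma_2^r$, for some $k\geq1$ and some odd $r\geq1$.

The next lemma is well known; compare \cite{Krc}.

\begin{lemma}\label{lemma:SameAlex}
Concordant L-space knots have equal Alexander polynomials.
\end{lemma}

\begin{proof}
Write the symmetrized Alexander polynomial of $K$ as $\sum a_it^i$, and put $t_i(K)=\sum_{j\geq1}ja_{i+j}$ for $i\geq0$. If $K$ is an L-space knot and $N$ is a large integer, then $S^3_N(K)$ is an L-space, and \cite[Theorem 1.2]{OS11} gives
\[d(S^3_N(K),i)-d(S^3_N(\text{unknot}),i)=-2t_i(K),\qquad 0\leq i\leq N/2.\]
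A concordance induces a homology cobordism between $N$-surgeries that respects the labels $i$, so it preserves the left side. The $t_i$ determine the polynomial, since $a_i=t_{i-1}-2t_i+t_{i+1}$ for $i\geq1$ and $\sum a_i=1$.
\end{proof}

\subsection{A two by two determinant}
Closed formulas for $\Delta_{K_{k,r}}(t)$ are known; see \cite[Proposition 5.4]{Wue}. We derive what we need from \eqref{eqn:Twist}. That identity holds for any braid $\gamma$, so applying it $k$ times gives
\begin{equation}\label{eqn:Iterate}
U(\Delta^{2k}\gamma)'=c\,vv^T+t^{kn}\,U(\gamma)',\qquad c=(1-t)(1+t^n+\cdots+t^{(k-1)n}).
\end{equation}

\begin{prop}\label{prop:Three}
The polynomial $\Delta_{K_{k,r}}(t)$ has degree $6k+r-1$, and its smallest exponent congruent to $2$ modulo $3$ is $3k+2$. In particular, it determines $k$ and $r$.
\end{prop}

\begin{proof}
The $2\times2$ block in \eqref{eqn:Generator} is $I-zz^T$ with $z=(s,-1)^T$. Its $r$th power is $I-p\,zz^T$, where $p=1-t+\cdots+t^{r-1}$. Therefore
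\[U(\sigma_1\sigma_2^r)'=\begin{pmatrix}0&0\\ sp&1-p\end{pmatrix}.\]
By \eqref{eqn:Iterate} with $n=3$,
\[\Delta_{K_{k,r}}(t)=\det\begin{pmatrix}1-ct&-cst\\ -cst-t^{3k}sp&1-ct^2-t^{3k}(1-p)\end{pmatrix}=E+t^{3k}(pE-1+ct),\]
where
\[E=1-c(t+t^2)=1-(t-t^3)(1+t^3+\cdots+t^{3k-3}).\]
As $\deg E=3k$ and $\deg(ct)=3k-1$, the total degree is $6k+r-1$. No exponent of $E$ is congruent to $2$ modulo $3$. Modulo $t^3$ we have $E\equiv c\equiv1-t$, so $pE-1+ct$ is congruent to $-t^2$ if $r=1$, and to $-t+t^2$ if $r\geq3$. In both cases the coefficient of $t^{3k+2}$ is non-zero, and no smaller exponent is congruent to $2$ modulo $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Conc}]
Every member of $\mathcal S$ is a twist positive L-space knot. Two concordant members have the same Alexander polynomial by Lemma \ref{lemma:SameAlex}, and hence the same braid index $n$ by Theorem \ref{thm:Alex}. If $n=3$, both have the form $K_{k,r}$, and Proposition \ref{prop:Three} shows that they coincide. Otherwise both are torus knots $T(n,q)$ with $q>n$, and the degree $(n-1)(q-1)$ of the Alexander polynomial determines $q$.
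\end{proof}

\section{Discussion} \label{section:Discussion}

The proof of Theorem \ref{thm:Alex} works unchanged for several full twists.

\begin{cor}
If $\gamma\in B_n$ is positive, $k\geq1$, and $\Delta^{2k}\gamma$ closes to a knot $K$, then
\[\Delta_K(t)\equiv1-t+t^n-t^{n+1}+\cdots+t^{kn}\pmod{t^{kn+1}}.\]
\end{cor}

\begin{proof}
Use \eqref{eqn:Iterate} in place of \eqref{eqn:Twist}. The last term vanishes modulo $s^{2kn+1}$, and
\[\det(I-c\,vv^T)=1-(t-t^n)(1+t^n+\cdots+t^{(k-1)n}).\qedhere\]
\end{proof}

This is an explicit case of the stabilization of Alexander polynomials under twisting studied by Chen \cite{Che}.

\begin{rmk}
A reader content to quote Burau's formula can use the same rescaling to shorten the original argument. In the conventions of \cite{KM}, that formula reads
\[(1+t+\cdots+t^{n-1})\,\Delta_K(t)=\det(I-t^nC),\]
where $C$ is the reduced Burau matrix of $\gamma$. Multiplying each $(i,j)$ entry by $s^{j-i}$ changes the one non-trivial row $(t,-t,1)$ of each generator into $(s,-s^2,s)$. The rescaled $C$ is then divisible by $s$, so the right side is $1$ modulo $t^{n+1}$.
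\end{rmk}

\end{document}
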